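\documentclass[12pt]{article}
\usepackage{amssymb,amsmath,amsthm,geometry}
\numberwithin{equation}{section}

\newcommand{\ee}{\varepsilon}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cR}{\mathcal{R}}
\DeclareMathOperator{\rev}{rev}
\newcommand{\step}[2]{\medskip\noindent{\bf Step #1.} {\em #2}\par\noindent}

\newtheorem{theorem}{Theorem}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}{Remark}[section]

\begin{document}

\title{Three neurons suffice: Turing universality of recurrent networks through a clipped baker's map}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Recurrent networks of saturated-linear neurons with rational weights can simulate Turing machines. The smallest number of neurons known to be enough has, to our knowledge, stood at $25$ since 1995. We show that three neurons in total are enough. The input is written in a block code in the initial state of one neuron, and the network reaches the zero state, with polynomial slowdown, if and only if the machine halts. Reachability is therefore undecidable for one fixed saturated linear system in three dimensions. The network realises a baker's map clipped between two parallel lines. Each return to a clipping region reverses a binary word and adds a constant to it, and we prove that the carries in these additions can perform any reversible logical operation. The whole program is thus stored in the digits of two constants, and no neurons are spent on control states. The same construction gives a universal network of five ReLU neurons. One neuron is not enough, and the case of two remains open.
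\end{abstract}

\section{Introduction}
\label{sec:intro}

This paper concerns the computational power of the system
\begin{equation}
\xi(t+1) = \sigma\big( W \xi(t) + b \big), \qquad \xi(t) \in [0,1]^N,
\label{eq:net}
\end{equation}
where $W \in \mathbb{Q}^{N \times N}$, $b \in \mathbb{Q}^N$, and the function $\sigma(s) = \min[1,\max[0,s]]$ acts on each coordinate.
This is a first-order recurrent neural network with $N$ saturated-linear neurons.
It is a standard model of analog neural computation \cite{SiOr03}.
It also describes linear control systems and digital filters whose states saturate \cite{LiMi94}.

Siegelmann and Sontag proved that such networks can simulate a universal Turing machine \cite{SiSo91,SiSo95}.
Consequently no algorithm decides whether a given orbit of \eqref{eq:net} reaches a given state, and global stability is undecidable too \cite{BlBo01}.
How small can $N$ be in a universal network?
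The first construction used fewer than $10^5$ neurons \cite{SiSo91}.
The second used $886$, including $16$ for input and output \cite{SiSo95}.
Koiran, Cosnard and Garzon obtained a smaller network from piecewise-affine maps of the plane \cite{KoCo94}, and in 1995 Indyk showed that $25$ neurons can simulate any Turing machine \cite{In95}.
A more recent construction of Chung and Siegelmann uses $40$ \cite{ChSi21}.
We know of no count below $25$ for \eqref{eq:net}.

Smaller numbers have been obtained by changing the model or by counting only part of the network.
With higher-order connections, Siegelmann and Margenstern use nine switch-affine neurons \cite{SiMa99}, and Mali et al.\ report constructions with eleven and with six neurons \cite{MaOr23a,MaOr23b}.
\v{S}\'{\i}ma showed that three analog neurons suffice when they are attached to a further network of binary neurons \cite{Si18}.
Bournez and coauthors simulate Turing machines with ReLU networks of width three or four, in which one iteration passes through many layers \cite{BoCo26a,BoCo26b}.
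In these last two settings the additional neurons or layers hold the transition table of the machine.

We prove that $N = 3$ suffices in \eqref{eq:net} itself.
For every Turing machine there is a three-neuron network that, started from a simple encoding of an input, visits the origin if and only if the machine halts on that input.
The precise statement is Theorem \ref{th:main}.
It is false for $N = 1$.
We do not decide the case $N = 2$, so the least possible number of neurons is two or three.

The obstacle to such a small network is the transition table.
Two real numbers can hold a tape, and the baker's map shifts it \cite{Mo90}, but three neurons provide only a bounded number of affine pieces with which to distinguish instructions.
We instead put the instructions into the binary expansions of two rational constants.
The network repeatedly reverses its tape and adds one of these constants.
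Relative to the tape, carries then travel alternately leftwards and rightwards, and this is enough to compute.

The network is defined in \S\ref{sec:construction}, which ends with the main theorem.
Two ingredients of the proof follow.
In \S\ref{sec:gates} we build arbitrary permutations from additions, and in \S\ref{sec:conveyor} we run a Turing machine on a periodic array of such permutations.
These are combined in \S\ref{sec:proof}.
Section \ref{sec:consequences} treats undecidability, ReLU networks, networks without bias, and the single neuron, and \S\ref{sec:conc} discusses what is left open.

\section{Construction of the network}
\label{sec:construction}

Our networks all come from one family of planar maps.
Here we define this family, realise it with three neurons, and state the main result.

\subsection{Binary words}
\label{sub:words}

For a finite or infinite binary word $w = w_1 w_2 \cdots$ let $[w] = \sum_j w_j 2^{-j}$.
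The length, reversal, and digitwise complement of a finite word are written $|w|$, $\rev(w)$, and $\overline{w}$.
A {\em run} is a maximal block of equal digits.

We say that a real number $y$ {\em begins with} a finite word $w$ if $y = [w] + 2^{-|w|} y'$ for some $y' \in [0,1]$.
Let $d$ be a digit.
If $y$ begins with $d w$, then $2y - d$ begins with $w$.
If $x$ begins with $w$, then $\frac{x+d}{2}$ begins with $d w$.

\subsection{A clipped baker's map}
\label{sub:baker}

Let $r \ge 2$ be an integer, and let $\ee$, $\theta_-$, and $\theta_+$ be rational numbers such that
\begin{equation}
[0^r 101] < \theta_- + \ee x < [0^r 11], \qquad
[1^r 01] < \theta_+ + \ee x < [1^r 011],
\label{eq:admissible}
\end{equation}
for all $x \in [0,1]$.
For $(x,y) \in [0,1]^2$ define
\begin{equation}
F(x,y) = \left( \frac{x+d}{2},\, 2 \hat{y} - d \right),
\label{eq:F}
\end{equation}
where
\begin{equation}
d = \sigma\big( 2^{r+2} (y - \tfrac12) + \tfrac12 \big), \qquad
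\hat{y} = \min\big[ \theta_+ + \ee x,\, \max[\theta_- + \ee x,\, y] \big].
\nonumber
\end{equation}
This is a continuous map of the unit square into itself with five affine pieces.
When $\hat{y} = y$ and $d \in \{0,1\}$ it is the baker's map, which transfers the leading digit of $y$ to the front of $x$.
We then say that $F$ {\em reads} this digit.
When $\hat{y} \ne y$ we say that $F$ {\em clips}.

\begin{lemma}
Let $(x,y) \in [0,1]^2$.
\begin{enumerate}
\item[(a)] If $y$ begins with $d_0 w$, where the digit $d_0$ occurs among the first $r+2$ digits of $w$, then $d = d_0$.
\item[(b)] If $y$ begins with $1^r 00$ or $0^r 11$, or with $1^i 0$ or $0^i 1$ for some $1 \le i < r$, then $\hat{y} = y$.
\item[(c)] If $y$ begins with $1^r 011$, then $y > \theta_+ + \ee x$.
If $y$ begins with $0^r 100$ or $0^{r+1}$, then $y < \theta_- + \ee x$.
\end{enumerate}
\label{le:read}
\end{lemma}

\begin{proof}
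In (a) we have $y \ge \frac12 + 2^{-r-3}$ if $d_0 = 1$, and $y \le \frac12 - 2^{-r-3}$ if $d_0 = 0$.
In (b) we have $[0^r 11] \le y \le [1^r 01]$.
In (c) we have $y \ge [1^r 011]$ and $y \le [0^r 101]$ respectively.
So (b) and (c) follow from \eqref{eq:admissible}.
\end{proof}

A clip discards $y$, so the first return to the two clipping regions depends only on $x$ and on the region.
If the word $w$ is read from $\hat{y} = \theta_\pm + \ee x$ before the next clip, then the new value of $x$ is
\begin{equation}
[\rev(w)] + 2^{-|w|} x.
\label{eq:return}
\end{equation}
The return map thus has a separate affine piece for each word $w$ that occurs, although $F$ has only five.
First-return reductions of continuous planar maps to one-dimensional maps with many pieces are used in the theory of border-collision bifurcations, see Simpson and Avrutin \cite{SiAv25} and, for pieces of rank one, Simpson \cite{Si26}.

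\subsection{Realisation with three neurons}
\label{sub:neurons}

Let $\mu = [1^r 0111]$, and define affine maps $A : \mathbb{R}^2 \to \mathbb{R}^3$ and $B : \mathbb{R}^3 \to \mathbb{R}^2$ by
\begin{align}
A(x,y) &= \left( \frac{y - \ee x - \theta_-}{\theta_+ - \theta_-},\;
2^{r+2} \big( y - \tfrac12 \big) + \tfrac12,\; 1 - \frac{x}{\mu} \right), \nonumber \\
B(\xi) &= \left( \frac{\mu (1-\xi_3) + \xi_2}{2},\;
2 \big( \theta_- + (\theta_+ - \theta_-) \xi_1 + \ee \mu (1-\xi_3) \big) - \xi_2 \right). \nonumber
\end{align}
Our network is \eqref{eq:net} with
\begin{equation}
W \xi + b = A(B(\xi)).
\label{eq:weights}
\end{equation}
Suppose $0 \le x \le \mu$ and $\xi = \sigma(A(x,y))$.
Then
\begin{equation}
\theta_- + (\theta_+ - \theta_-) \xi_1 = \hat{y} - \ee x, \qquad \xi_2 = d, \qquad \mu(1-\xi_3) = x,
\nonumber
\end{equation}
so $B(\xi) = F(x,y)$.
Now let $(x_t,y_t)$ be an orbit of $F$ and let $\xi(0) = \sigma(A(x_0,y_0))$.
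By induction,
\begin{equation}
\xi(t) = \sigma(A(x_t,y_t)), \qquad \text{provided $x_0,\ldots,x_{t-1} \le \mu$.}
\label{eq:track}
\end{equation}

\subsection{Main result}
\label{sub:main}

Turing machines below are deterministic, have one tape, and have input alphabet $\{0,1\}$.

\begin{theorem}
From any Turing machine $M$ one can compute a network \eqref{eq:net} with $N = 3$, rational numbers $c_0,c_1,c_2,c_3$ and $C, \delta > 0$, and binary words $\varphi(0)$, $\varphi(1)$, and $\omega$ with $|\varphi(0)| = |\varphi(1)|$, having the following property.
Let $a = a_1 \cdots a_n$ be a binary word, let $y$ be any number that begins with $\varphi(a_1) \cdots \varphi(a_n) \omega$, and let
\begin{equation}
\xi(0) = (c_0 + c_1 y,\, c_2,\, c_3).
\nonumber
\end{equation}
Then $\xi(0) \in [0,1]^3$, and
\begin{enumerate}
\item[(i)] the orbit of $\xi(0)$ visits the origin if and only if $M$ halts on $a$;
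\item[(ii)] if $M$ halts on $a$ after $T$ steps, the first visit occurs by time $C (T + n^2 + 1)^2$;
\item[(iii)] $\xi_3(t) \ge \delta$ at all times before the first visit, and at all times if there is no visit.
\end{enumerate}
\label{th:main}
\end{theorem}

\begin{remark}
The encoding replaces each input letter by a fixed block and appends a fixed suffix, so it does none of the computing.
The input is supplied through the initial state, and there are no input lines.
\end{remark}

\begin{remark}
Each input corresponds to an interval of initial states, because the digits of $y$ after $\omega$ do not matter.
The weights and the arithmetic must be exact.
The number of digits in the weights grows with the size of $M$.
\end{remark}

\section{Permutations from additions}
\label{sec:gates}

Adding a constant to a binary word preserves order, so on its own it achieves little.
Here we show that additions in the two reading directions together produce every permutation, provided each bit is written twice.

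\subsection{Moves and chains}
\label{sub:moves}

Fix a finite set $S$.
A {\em family} $w$ assigns to each $s \in S$ a sequence $w(s) \in \{0,1\}^{\mathbb{Z}}$ with finitely many ones.
For such a sequence $u$ let
\begin{equation}
\cL(u) = \sum_j u_j 2^{-j}, \qquad \cR(u) = \sum_j u_j 2^{j}.
\nonumber
\end{equation}
Families $w$ and $w'$ differ by an {\em $\cL$-move} if $\cL(w'(s)) - \cL(w(s))$ is independent of $s$.
An {\em $\cR$-move} is defined likewise.
A {\em chain} is a finite sequence of families in which consecutive members differ by a move.
A position is {\em variable} in a family if its digit depends on $s$, and {\em constant} otherwise.

The following facts are immediate from the definitions.
A chain can be run backwards, translated, or reflected, where reflection exchanges the two types of move.
If all members of a chain vanish outside an interval, we may write any $s$-dependent digits outside this interval, provided they are the same in every member.
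Finally, we may alter the digits at the constant positions of any member, in a way independent of $s$, without affecting the moves or their types.

Let $d = d(s)$ be a digit.
On two adjacent positions we have the chain
\begin{equation}
0 d \;\xrightarrow{\;\cL\;}\; d \bar{d} \;\xrightarrow{\;\cR\;}\; \bar{d} 0.
\label{eq:hop}
\end{equation}
Indeed, the first two words have binary values $d$ and $d+1$.
Read from right to left, the last two have values $2-d$ and $1-d$.
From \eqref{eq:hop} we obtain three further chains:
\begin{align}
&00d \to 0\bar{d}0 \to d00, \label{eq:slide} \\
&0dd \to \bar{d}0d \to \bar{d}\bar{d}0, \label{eq:negate} \\
&000d \to 00d\bar{d} \to d00\bar{d} \to d0\bar{d}d \to dd0d. \label{eq:copy}
\end{align}
Each arrow in \eqref{eq:slide} and \eqref{eq:negate} is an application of \eqref{eq:hop}.
In \eqref{eq:copy} the first and third arrows are the $\cL$-move of \eqref{eq:hop}, the second is \eqref{eq:slide}, and the fourth is \eqref{eq:hop}.

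Now consider families of finite words, where all words in a family have the same even length.
Write $u \sim v$ if $u$ and $v$ are joined by a chain when each is placed so as to start at an even position and padded with zeros.
By \eqref{eq:slide} we can move a block of digits through zeros by two places, one digit at a time.
Hence $\sim$ does not depend on the positions chosen, and is an equivalence relation.
For the same reason, inserting or deleting $00$ at a fixed place gives an equivalent family.
Also $u \sim v$ implies $\rev(u) \sim \rev(v)$, by reflection.
Lastly, $u \sim v$ implies $z u \sim z v$ for any family $z$ of even length: move $z$ far to the left, run the chain, and move $z$ back.

\subsection{Writing a Boolean function}
\label{sub:boolean}

\begin{lemma}
Let $w$ be a family of pairwise distinct words of even length.
Then $w \sim f f w$ for every function $f : S \to \{0,1\}$.
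\label{le:write}
\end{lemma}

\begin{proof}
Let $m$ be the length of the words.
Call $f$ a {\em threshold} of $w$ if there is an integer $0 \le \tau \le 2^m$ such that $f(s) = 1$ exactly when the integer with binary digits $w(s)$ is at least $\tau$.
In this case adding $2^m - \tau$ is an $\cL$-move from $0 w$ to $f w'$, for some family $w'$ of length $m$.
We make this move, apply \eqref{eq:copy}, and undo the move:
\begin{equation}
0000 w \to 000 f w' \to f f 0 f w' \to f f 0 0 w.
\nonumber
\end{equation}
So $w \sim f f w$.
The same chain with $0w$ in place of $w$, followed by \eqref{eq:negate}, gives
\begin{equation}
000000 w \to 0 f f 000 w \to \bar{f} \bar{f} 0000 w,
\nonumber
\end{equation}
so also $w \sim \bar{f} \bar{f} w$.

For general $f$ we use the familiar fact that a decision list is a threshold function.
Label $S = \{1,\ldots,k\}$ so that the words $w(s)$ are in increasing order.
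For each $i \in S$ define
\begin{equation}
z_i(s) = \begin{cases} 1 - f(i), & s < i, \\ f(i), & s \ge i. \end{cases}
\nonumber
\end{equation}
Each $z_i$ is a threshold of $w$ or the complement of one, so $w \sim z_i z_i w$.
Using this for $i = k, k-1, \ldots, 1$ in turn gives $w \sim z w$, where $z = z_k z_k \cdots z_1 z_1$.

Let $z^*$ be the fixed word obtained from $z$ by putting $1 - f(i)$ in place of each $z_i$.
The leftmost difference between $z(s)$ and $z^*$ occurs in the pair with index $i = s$, where $z(s)$ has the digit $f(s)$.
So $z(s) w(s) \ge z^* 0^m$ if and only if $f(s) = 1$.
Thus $f$ is a threshold of $z w$, and
$w \sim z w \sim f f z w \sim f f w$.
\end{proof}

\subsection{Arbitrary permutations}
\label{sub:permutations}

To replace a word by its image we write the image and then erase the original, which is a function of the image.
This is Bennett's method for reversible computation \cite{Be73}.

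\begin{proposition}
For every permutation $\pi$ of $\{0,1\}^m$ there is an integer $K \ge 2m+1$ with the following property.
Let $j_1 < \cdots < j_m$ be integers of equal parity.
For $s \in S = \{0,1\}^m$ let $w(s)$ have the digit $s_i$ at positions $j_i$ and $j_i+1$ for each $i$, and zeros elsewhere.
Then there is a chain from $w$ to $w \circ \pi$ whose members vanish outside $[j_1 - K, j_m + K]$ and each have at most $K$ variable positions.
\label{pr:gate}
\end{proposition}

\begin{proof}
Let $D(s) = s_1 s_1 \cdots s_m s_m$ and $D' = D \circ \pi$.
Both are families of pairwise distinct words.
By $m$ applications of Lemma \ref{le:write} we have $D \sim D' D$.
By $m$ applications of its mirror image we have $D' \sim D' D$.
Hence $D \sim D'$.

Fix a chain from $D$ to $D'$ with both words starting at position $0$.
Choose $K \ge 2m+1$ so that this chain vanishes outside some interval of $K$ positions.
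Given $j_1,\ldots,j_m$, use \eqref{eq:slide} to move the digits of $w$ leftwards, one at a time, until they form $D$ starting at $j_1$.
Run the translate of the fixed chain, then move the digits back out.
While digits are being moved there are at most $2m+1$ variable positions, all in $[j_1, j_m+1]$.
\end{proof}

All of these chains are constructed explicitly.
It will be important that $K$ does not depend on the spacing of the positions $j_i$.

\section{A conveyor that runs a Turing machine}
\label{sec:conveyor}

The constants added by $F$ are rational, so their digits are eventually periodic.
We therefore need a model of computation in which data flows past a periodic array of permutations.
We first pass from $M$ to a reversible block cellular automaton, then rearrange this automaton as a conveyor.

\subsection{A reversible block rule}
\label{sub:rule}

Let $M'$ be a machine with tape alphabet $\Gamma$, blank $\square \in \Gamma$, and a special letter $\triangleright \in \Gamma$, that behaves as follows.
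It starts on a tape containing $\triangleright, a_1, \ldots, a_n$ in this order, separated by blanks, with its head on a blank to their right.
It marks its starting cell, walks left to $\triangleright$, closes the gaps between the letters $a_i$, erases the two markers, and runs $M$ on $a$.
We may assume that $M'$ has one halting state and moves its head at every step.
It halts if and only if $M$ halts on $a$.
If the $n+1$ letters and the head are initially spaced $P$ apart, and $M$ takes $T$ steps, then $M'$ takes $O(T + P(n+1)^2)$ steps.
Notice $M'$ does not depend on $P$.

We simulate $M'$ with the block scheme of Margolus \cite{Ma84}.
To make the rule reversible we send a record of each step away as a signal, a standard device, see \cite{Mo95}.
Let $H$ be the set of states of $M'$.
Let $G$ be a set of {\em tokens}, with one token for each ordered pair of elements of $\Gamma \times (\{\varnothing\} \cup H)$.
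The set of cell symbols is
\begin{equation}
Q = \Gamma \times \big( \{\varnothing\} \sqcup H \sqcup G \big).
\nonumber
\end{equation}
The {\em blank} symbol is $o = (\square,\varnothing)$.
A symbol {\em holds the head} if its second component is in $H$, and is {\em halting} if this component is the halting state.
Define $\pi$ on the following ordered pairs of symbols.
\begin{itemize}
\item If neither symbol holds the head, $\pi$ exchanges their second components.
\item Suppose one symbol holds the head and the other has second component $\varnothing$.
If $M'$ has not halted and its next move is towards the other cell, $\pi$ performs this step of $M'$.
Otherwise it leaves the tape and head unchanged.
In both cases it then puts the token naming the original pair into the cell without the head.
\end{itemize}
The first rule is injective and its outputs have no head.
The outputs of the second rule have a head and name their input.
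So $\pi$ is injective, and we extend it arbitrarily to a permutation of $Q^2$.
It fixes $(o,o)$.

A configuration $X_g : \mathbb{Z} \to Q$ of {\em generation} $g$ produces the next generation by
\begin{equation}
\big( X_{g+1}(m), X_{g+1}(m+1) \big) = \pi \big( X_g(m), X_g(m+1) \big), \qquad m \equiv g \pmod 2.
\label{eq:margolus}
\end{equation}
Suppose we start with one head and no tokens.
Then in every generation the pair containing the head has no token, each token to its left is in the right cell of its pair, and each token to its right is in the left cell of its pair.
This follows by induction.
Existing tokens move one cell outwards, the new token is placed beside the head, and the change of pairing separates the new token from the head.

Hence only the two rules above are ever used.
A head that waits is next paired with its other neighbour, so $M'$ takes at least one step in every two generations until it halts.
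Also, after $t$ generations all cells further than $t$ from the initial position of the head are unchanged.

\subsection{The conveyor}
\label{sub:belt}

Let $J \ge 2$ be an integer and $P = 2J+1$.
We divide the sites $q \in \mathbb{Z}$ into {\em periods} of $P$ sites.
For $0 \le i < J$, the sites $gP + 2i$ and $gP + 2i + 1$ form {\em station $i$} of period $g$.
The remaining site $gP + 2J$ is {\em idle}.
One step of the {\em conveyor} takes $Z_k : \mathbb{Z} \to Q$ to $Z_{k+1}$ by applying $\pi$ at station $J-1$ of every period, and then moving every symbol two sites to the right.

Given the input $a$, let $Z_0$ be blank except at the idle sites of periods $0,1,\ldots,n+1$.
These hold
\begin{equation}
(\triangleright,\varnothing),\; (a_1,\varnothing),\; \ldots,\; (a_n,\varnothing),\; (\square,\text{start}),
\label{eq:Z0}
\end{equation}
where `start' is the initial state of $M'$.

\begin{lemma}
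The conveyor has the following properties.
\begin{enumerate}
\item[(a)] $Z_k(q) = o$ unless $0 \le q < (n+3+k)P - 1$.
\item[(b)] If $M$ does not halt on $a$, no $Z_k$ contains a halting symbol.
\item[(c)] If $M$ halts on $a$ after $T$ steps, then $Z_k$ has a halting symbol at some station $0$ for some $k \le C'(T + n^2 + 1)$, where $C'$ depends only on $M$ and $J$.
\end{enumerate}
\label{le:conveyor}
\end{lemma}

\begin{proof}
Since $\pi$ fixes $(o,o)$, in one step the leftmost non-blank site does not decrease, and the rightmost increases by at most $3 < P$.
This gives (a).

Let $g_0 = n+2$, so that the head starts at $q_0 = g_0 P - 1$.
Put $X_{g_0} = Z_0$ and define $X_g$ for $g > g_0$ by \eqref{eq:margolus}.
For $g < g_0$ let $X_g$ be $Z_0$ with the head removed.
Then \eqref{eq:margolus} holds for every $g \in \mathbb{Z}$, except for the pair containing $q_0$ when $g = g_0 - 1$.
We claim
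\begin{equation}
Z_k(q) = X_{\gamma(q)}(q - 2k), \qquad \text{where } \gamma(q) = \left\lfloor \frac{q+1}{P} \right\rfloor.
\label{eq:skew}
\end{equation}
Consider $k = 0$.
If $q < q_0$ then $\gamma(q) < g_0$, while $\gamma(q_0) = g_0$, so the claim holds for $q \le q_0$.
If $q > q_0$ then $0 \le \gamma(q) - g_0 < q - q_0$, so both sides are blank.

For the inductive step, observe that $\gamma(q+2) = \gamma(q)$ unless $q$ belongs to a station $J-1$.
At station $J-1$ of period $g$ we have $\gamma(q) = g$ and $\gamma(q+2) = g+1$.
Here the conveyor applies $\pi$ to $(X_g(m), X_g(m+1))$, where $m = gP + 2J - 2 - 2k$.
Since $P$ is odd, $m \equiv g \pmod 2$.
This is not the exceptional pair, because $m + 1 < q_0$ when $g = g_0 - 1$.
So \eqref{eq:skew} follows from \eqref{eq:margolus}, and it implies (b).

If $M'$ halts after $T'$ steps, then $X_g(m)$ is halting for some $g$ and $m$ with $|m - q_0| \le g - g_0 \le 2T'$.
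Then $0 < gP - m \le 2T'(P+1) + 1$.
Take $k = \lceil (gP - m)/2 \rceil$ and $q = m + 2k$.
This site belongs to station $0$ of period $g$, so $\gamma(q) = g$ and $Z_k(q) = X_g(m)$.
This gives (c).
\end{proof}

\section{Verification of the simulation}
\label{sec:proof}

We now prove Theorem \ref{th:main}, after an informal description of the orbit.

The contents of the conveyor are written as a binary word.
By \eqref{eq:return}, the map $F$ reads this word alternately forwards and backwards, adding $\theta_+$ or $\theta_-$ before each pass.
We choose these constants so that they perform one $\cL$-move and one $\cR$-move at every station.
A pair of symbols that travels through the $J$ stations of a period then undergoes the whole chain of Proposition \ref{pr:gate}.

Each pass starts with a fixed prefix.
The prefix contains a marker that is harmless when read forwards, but causes a clip when read backwards.
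So the prefix of one pass ends the next pass, and the digits beyond the marker are discarded.
Finally, a halting symbol at a station $0$ produces a pattern that switches off all three neurons at once.

\begin{proof}[Proof of Theorem \ref{th:main}]
There are six steps.
Steps 1 and 2 encode the conveyor, and Step 3 defines the parameters of $F$.
Step 4 computes the effect of a clip, Step 5 follows the orbit, and Step 6 transfers the conclusions to the network.

\step{1}{Encode the symbols and the stations.}
Give the symbols $s \in Q$ distinct labels in $\{0,1\}^\nu$, for some $\nu$, so that the first two bits are $\chi$ and $\bar{\chi}$, where $\chi = 1$ if and only if $s$ is halting.
Then $\pi$ permutes the pairs of labels, and we extend it by the identity to a permutation of $\{0,1\}^{2\nu}$.
Let $K$ be given by Proposition \ref{pr:gate}, and put
\begin{equation}
r = 4K + 3, \qquad h = 6r + 2\nu.
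\nonumber
\end{equation}
If $s$ has the label $\chi \bar{\chi} s_3 \cdots s_\nu$, its code is the word of length $h$
\begin{equation}
e(s) = (01)^r \, \chi \chi \bar{\chi} \bar{\chi} \, (01)^r \, s_3 s_3 \cdots s_\nu s_\nu \, (01)^r.
\nonumber
\end{equation}
Let $e'(s)$ be obtained from $e(s)$ by overwriting the $r+2$ digits before $\chi \chi \bar{\chi} \bar{\chi}$ with $1110\,1^{r-2}$, and the $r$ digits after it with $0^{r-1} 1$.
If $s$ is not halting this produces $1110\,1^{r-2}\,0011\,0^{r-1} 1$.
If $s$ is halting it produces the {\em halting pattern}
\begin{equation}
\eta = 1110\,1^r\,0^{r+1} 1.
\nonumber
\end{equation}

Apply Proposition \ref{pr:gate} to the positions of the doubled bits in $e(s) e(s')$.
Since $K < 2r$, the chain stays within positions $1,\ldots,2h$.
In every member of the chain, fill the constant positions in this range with $0$ at odd positions and $1$ at even positions.
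The chain then starts at $e(s) e(s')$.
Put the two families $e(s) e(s')$ and $e'(s) e'(s')$ in front of it, which is allowed because they differ only at constant positions.
Then repeat later members where necessary so that the types of the moves alternate.
We obtain families $w^0, \ldots, w^{2J}$ of words of length $2h$, indexed by $(s,s') \in Q^2$ and with $J \ge 2$, such that
\begin{itemize}
\item $w^0 = e(s) e(s')$, $w^1 = e'(s) e'(s')$, and $w^{2J} = w^0 \circ \pi$;
\item $w^{2i} \to w^{2i+1}$ is an $\cL$-move and $w^{2i+1} \to w^{2i+2}$ is an $\cR$-move, for $0 \le i < J$.
\end{itemize}
This value of $J$ defines the conveyor.
Let $p = Ph$.

Call the words $e(s)$ and $w^i(s,s')$ {\em blocks}.
For $i \ne 1$, adjacent constant positions of $w^i$ carry different digits, and at most $K$ positions are variable.
So runs in these blocks, and in $e(s)$, have length at most $2K+1$.
A block $w^1(s,s')$ starts and ends with $01$, and its runs are shorter than $r$ except for the two long runs of a halting pattern.
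In particular no block is a single run.
Since $4K+2 < r$ and $2K+3 < r$, we have the following.
\begin{equation}
\parbox{0.82\textwidth}{In a concatenation of blocks, with $00$ or $11$ attached at each end, every run is shorter than $r$, except for the two long runs of the halting pattern in each $e'(s)$ with $s$ halting.}
\label{eq:runs}
\end{equation}

\step{2}{Encode the conveyor.}
Assign the digit positions $qh+1, \ldots, (q+1)h$ to the site $q \ge 0$.
Define an infinite word $U_k$ by writing $w^{2i+1}(s,s')$ on each station $i$ at which $Z_k$ has the pair $(s,s')$, and $e(s)$ on each idle site at which $Z_k$ has $s$.
Define $V_k$ in the same way with $w^{2i+2}$ in place of $w^{2i+1}$.
Let $U$ and $V$ be the corresponding words for the all-blank conveyor.
These two words have period $p$.

Let $\ell_k = (n+3+k)p - h$.
Let $u_k$ and $u_k^\circ$ be the prefixes of $U_k$ and $U$ of length $\ell_k$.
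Let $v_k$ and $v_k^\circ$ be the prefixes of $V_k$ and $V$ of length
\begin{equation}
\ell_{k+1} - 2h = \ell_k + (p - 2h).
\label{eq:lengths}
\end{equation}
The words $u_k$ and $u_k^\circ$ stop just before an idle site, while $v_k$ and $v_k^\circ$ stop just before a station $J-1$.
So all four are concatenations of blocks.
By Lemma \ref{le:conveyor}(a), $U_k$ and $V_k$ agree with $U$ and $V$ respectively after position $\ell_k$.

The words $U_k$ and $V_k$ differ by an $\cR$-move at each station, and agree at idle sites.
Therefore the finite sums $\sum_j (U_k - U)_j 2^j$ and $\sum_j (V_k - V)_j 2^j$ are equal.
Since $[\rev(w)] = 2^{-|w|-1} \sum_j w_j 2^j$ for any finite word $w$, this and \eqref{eq:lengths} give
\begin{equation}
[\rev(v_k)] - [\rev(v_k^\circ)] = 2^{-(p-2h)} \big( [\rev(u_k)] - [\rev(u_k^\circ)] \big).
\label{eq:Rid}
\end{equation}

Next consider $e(o) e(o) V_k$, which is $V_k$ moved two sites to the right.
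Since $w^{2J} = w^0 \circ \pi$, this word carries $w^{2i}(s,s')$ on each station $i$ at which $Z_{k+1}$ has $(s,s')$, and $e(s)$ on each idle site at which $Z_{k+1}$ has $s$.
It thus differs from $U_{k+1}$ by an $\cL$-move at each station.
So $[U_{k+1}] - [e(o) e(o) V_k]$ takes the same value as it does for the all-blank conveyor, and hence
\begin{equation}
[u_{k+1}] - [u_{k+1}^\circ] = 2^{-2h} \big( [v_k] - [v_k^\circ] \big).
\label{eq:Lid}
\end{equation}

Finally, let $U'$ and $V'$ be the infinite words of period $p$ with prefixes $\rev(u_k^\circ)$ and $\rev(v_k^\circ)$.
They do not depend on $k$ or $n$, because $\ell_k \equiv -h \pmod p$.

\step{3}{Choose the parameters.}
For $m \ge 2$ let
\begin{equation}
\alpha_m = 1^r \, (01)^m \, 0110 \, 1^r \, 00.
\nonumber
\end{equation}
This word starts with $1^r 01010$, and its reversal starts with
\begin{equation}
\kappa = 00 \, 1^r \, 011010.
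\nonumber
\end{equation}
The number $p - 4h$ is positive and even.
Let $\alpha = \alpha_m$ with $m = 2 + \frac{p-4h}{2}$, and let $\beta = \overline{\alpha_2}$.
Then $|\alpha| + 2h = |\beta| + p - 2h$.
Define
\begin{equation}
\ee = 2^{2 - |\alpha| - 2h} = 2^{2 - |\beta| - (p-2h)}, \qquad
\begin{aligned}
\theta_+ &= [\alpha U] - \ee [00 V], \\
\theta_- &= [\beta V'] - \ee [11 U'].
\end{aligned}
\label{eq:params}
\end{equation}
These numbers are rational, because the words in \eqref{eq:params} are eventually periodic, and they are computable from $M$.

For $x \in [0,1]$, the number $\theta_+ + \ee x$ is within $\ee$ of $[\alpha U]$, which begins with $1^r 01010$.
Similarly $\theta_- + \ee x$ is within $\ee$ of a number that begins with $0^r 10101$.
Since $\ee < 2^{-r-5}$, the inequalities \eqref{eq:admissible} hold.
The map $F$ and the network \eqref{eq:weights} are now fixed.

\step{4}{Compute the effect of a clip.}
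We claim that
\begin{align}
x \text{ begins with } 00\, v_k \overline{\kappa}
&\;\Longrightarrow\; \theta_+ + \ee x \text{ begins with } \alpha\, u_{k+1}\, 11\, 0^r 100, \label{eq:upper} \\
x \text{ begins with } 11 \rev(u_k) \kappa
&\;\Longrightarrow\; \theta_- + \ee x \text{ begins with } \beta \rev(v_k)\, 00\, 1^r 011. \label{eq:lower}
\end{align}
To prove \eqref{eq:upper}, write
\begin{align}
x &= [00 v_k] + 2^{-2-|v_k|} x', \nonumber \\
[00V] &= [00 v_k^\circ] + 2^{-2-|v_k|} \rho, \nonumber \\
[\alpha U] &= [\alpha u_{k+1}^\circ] + 2^{-|\alpha|-\ell_{k+1}} \rho', \nonumber
\end{align}
where $x'$ begins with $\overline{\kappa}$.
After $v_k^\circ$ the word $V$ continues with $w^{2J}(o,o) = e(o) e(o)$.
After $u_{k+1}^\circ$ the word $U$ continues with the idle block $e(o)$.
So $\rho$ and $\rho'$ both begin with $e(o)$, and $|\rho - \rho'| \le 2^{-h} \le 2^{-r-7}$.
By \eqref{eq:lengths}, \eqref{eq:params}, and \eqref{eq:Lid},
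\begin{align}
\theta_+ + \ee x
&= [\alpha u_{k+1}^\circ] + 2^{-|\alpha|-2h} \big( [v_k] - [v_k^\circ] \big)
+ 2^{-|\alpha|-\ell_{k+1}} (x' + \rho' - \rho) \nonumber \\
&= [\alpha u_{k+1}] + 2^{-|\alpha|-\ell_{k+1}} (x' + \rho' - \rho). \nonumber
\end{align}
The numbers that begin with $11\,0^r 100$ form an interval of length $2^{-r-5}$.
Since $\overline{\kappa} = 11\,0^r 100\,101$, the number $x'$ lies in this interval at distance at least $2^{-r-7}$ from its endpoints.
So $x' + \rho' - \rho$ lies in the interval too, and \eqref{eq:upper} follows.

For \eqref{eq:lower} we split $x$, $[11U']$, and $[\beta V']$ after the prefixes $11 \rev(u_k)$, $11 \rev(u_k^\circ)$, and $\beta \rev(v_k^\circ)$, and again call the remainders $x'$, $\rho$, and $\rho'$.
Now $x'$ begins with $\kappa$.
Each period ends with an idle site, so $\rho$ and $\rho'$ both begin with $\rev(e(o))$.
Using \eqref{eq:Rid} and the second expression for $\ee$, we obtain
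\begin{equation}
\theta_- + \ee x = [\beta \rev(v_k)] + 2^{-|\beta|-|v_k|} (x' + \rho' - \rho).
\nonumber
\end{equation}
Since $\kappa = 00\,1^r 011\,010$, the same estimate shows that $x' + \rho' - \rho$ begins with $00\,1^r 011$.

\step{5}{Follow the orbit of $F$.}
Say that $(x,y)$ has {\em type $k$} if $x$ begins with $\kappa$ and $y$ begins with $u_k 11\,0^r 100$.
Suppose $Z_k$ has no halting symbol at any station $0$.
We show that a point of type $k$ reaches a point of type $k+1$ in three stages.
Throughout these stages the digit being read is either repeated immediately, or followed by a complete run of length at most $r$.
So $d$ always equals this digit, by Lemma \ref{le:read}(a).

First, by \eqref{eq:runs} and Lemma \ref{le:read}(b), $F$ reads $u_k 11$ without clipping.
Then $x$ begins with $11 \rev(u_k) \kappa$ and $y$ begins with $0^r 100$.

Second, by Lemma \ref{le:read}(c), $F$ clips with $\hat{y} = \theta_- + \ee x$.
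By \eqref{eq:lower} this number begins with $\beta \rev(v_k) 00\,1^r 011$.
Its first digit is $0 = d$, so this iteration reads the first digit of $\beta$.
The rest of $\beta \rev(v_k) 00$ has only one run of length $r$ or more, by \eqref{eq:runs} and because $V_k$ does not use $w^1$.
This is the second run $0^r$ of $\beta$, and it is followed by $11$.
So the rest of the word is read without clipping.
Then $x$ begins with $00\,v_k \rev(\beta)$, hence with $00\,v_k \overline{\kappa}$, and $y$ begins with $1^r 011$.

Third, $F$ clips with $\hat{y} = \theta_+ + \ee x$, and by \eqref{eq:upper} this number begins with $\alpha u_{k+1} 11\,0^r 100$.
Its first digit is $1 = d$.
The second run $1^r$ of $\alpha$ is followed by $00$, so $\alpha$ is read with no further clip.
The point now has type $k+1$.
The three stages take $O(\ell_{k+1})$ iterations.

Let $x_0 = [\kappa]$ and let $y_0$ begin with $u_0 11\,0^r 100$, so that $(x_0,y_0)$ has type $0$.
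Let $k^* \le \infty$ be the least $k$ for which $Z_k$ has a halting symbol at some station $0$.
We have shown that the orbit passes through points of type $k$ for all finite $k \le k^*$.

Suppose $k^*$ is finite.
Then $F$ goes on to read $u_{k^*}$ up to the end of the part $1110\,1^r$ of its first halting pattern.
Indeed Lemma \ref{le:read}(b) applies because this run $1^r$ is followed by $00$, and Lemma \ref{le:read}(a) applies because the next run has length $r+1$.
At the resulting time $t^*$,
\begin{equation}
x_{t^*} \text{ begins with } 1^r 0111, \qquad y_{t^*} \text{ begins with } 0^{r+1}.
\label{eq:final}
\end{equation}
If $k^* = \infty$, put $t^* = \infty$.

It remains to bound $x_t$ for $t < t^*$.
Consider $\rev(\kappa)$ followed by the $t$ digits read so far.
The number $x_t$ begins with the reversal of this word, and the word is a prefix of
\begin{equation}
\rev(\kappa) \; u_0 11 \; \beta \rev(v_0) 00 \; \alpha \, u_1 11 \; \beta \rev(v_1) 00 \; \alpha \cdots.
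\nonumber
\end{equation}
For $t < t^*$, its runs of ones have length at most $r$, and each run of length $r$ is preceded by $00$ or by $010110$.
So $x_t$ begins with $1^i 0$ for some $0 \le i < r$, or with $1^r 00$, or with $1^r 011010$.
In each case
\begin{equation}
x_t \le [1^r 011011] = \mu - 2^{-r-6}, \qquad \text{for all } t < t^*.
\label{eq:xbound}
\end{equation}

\step{6}{Return to the network.}
Let $\psi$ be the prefix of $U$ of length $p - h$.
By \eqref{eq:Z0},
\begin{equation}
u_0 11\,0^r 100 = \psi\, e(\triangleright,\varnothing) \, \varphi(a_1) \cdots \varphi(a_n) \, \omega,
\nonumber
\end{equation}
where
\begin{equation}
\varphi(i) = \psi\, e(i,\varnothing), \qquad \omega = \psi\, e(\square,\text{start})\, \psi\, 11\,0^r 100.
\nonumber
\end{equation}
Given $y$ as in the theorem, take $y_0 = [\psi\, e(\triangleright,\varnothing)] + 2^{-p} y$ and $\xi(0) = \sigma(A(x_0,y_0))$.
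There is no clip at time $0$, so $\xi_1(0)$ is a fixed affine function of $y$.
Also $\xi_2(0)$ is the first digit of $\psi$, and $\xi_3(0) = 1 - [\kappa]/\mu$.
This defines $c_0,\ldots,c_3$.

By \eqref{eq:track} and \eqref{eq:xbound}, we have $\xi(t) = \sigma(A(x_t,y_t))$ for all finite $t \le t^*$.
For $t < t^*$ this gives $\xi_3(t) \ge \delta$, with $\delta = 2^{-r-6}$.
If $t^*$ is finite, then by \eqref{eq:final} and Lemma \ref{le:read} we have $y_{t^*} < \theta_- + \ee x_{t^*}$, $d = 0$, and $x_{t^*} \ge \mu$.
Hence $\xi(t^*) = (0,0,0)$.

By Lemma \ref{le:conveyor}, $k^*$ is finite if and only if $M$ halts on $a$.
This proves (i) and (iii).
In the halting case $t^* = O(\ell_0 + \cdots + \ell_{k^*}) = O\big( (n + 3 + k^*)^2 \big)$ and $k^* \le C'(T + n^2 + 1)$.
The implied constants can be computed from $M$, and this proves (ii).
\end{proof}

\section{Consequences and a lower bound}
\label{sec:consequences}

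We first specialise Theorem \ref{th:main} to a universal machine, then carry it over to two related models.
Lastly we show that it fails for one neuron.

\subsection{Undecidability for a fixed system}

\begin{corollary}
There is a network \eqref{eq:net} with $N = 3$ for which the set of rational initial states whose orbits visit the origin is recursively enumerable and many-one complete, hence undecidable.
The same is true of the set of rational points whose orbits reach the half-plane $x \ge \mu$ under a fixed five-piece map \eqref{eq:F}.
\label{co:fixed}
\end{corollary}

\begin{proof}
Both sets are recursively enumerable, because rational orbits can be computed exactly.
Apply Theorem \ref{th:main} to a machine whose halting set is many-one complete, with $y = [\varphi(a_1) \cdots \varphi(a_n) \omega]$.
For the planar map use \eqref{eq:final} and \eqref{eq:xbound}.
\end{proof}

\subsection{Rectified neurons}

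A ReLU network is a system of the form \eqref{eq:net}, with states in $[0,\infty)^N$, in which $\sigma$ is replaced by $s \mapsto s_+ = \max[0,s]$.

\begin{corollary}
For every Turing machine there is a rational ReLU network of five neurons that satisfies (i) and (ii) of Theorem \ref{th:main} with the initial state $(c_0 + c_1 y, 0, c_2, 0, c_3)$.
\label{co:relu}
\end{corollary}

\begin{proof}
Given a state $\zeta \in \mathbb{R}^5$, let $\xi = (\zeta_1 - \zeta_2, \zeta_3 - \zeta_4, \zeta_5)$ and $s = W \xi + b$.
Let the next state be
\begin{equation}
\big( (s_1)_+,\, (s_1 - 1)_+,\, (s_2)_+,\, (s_2 - 1)_+,\, (s_3)_+ \big).
\nonumber
\end{equation}
We have $\sigma(s_i) = (s_i)_+ - (s_i - 1)_+$.
Also $s_3 \le 1$ whenever $\xi \in [0,1]^3$, because the first component of $B(\xi)$ is then non-negative.
So $\xi$ follows \eqref{eq:net}.
The new values of $\zeta$ and $\xi$ both vanish exactly when $s_1, s_2, s_3 \le 0$.
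\end{proof}

\subsection{Systems without bias}

In Theorem \ref{th:main} the origin is visited but is not an equilibrium.
With one more neuron we can remove the bias, which gives a saturated linear system in the sense of \cite{BlBo01}.

\begin{corollary}
There is a matrix $\widetilde{W} \in \mathbb{Q}^{4 \times 4}$ for which it is undecidable whether the orbit of a given rational point under $\xi \mapsto \sigma(\widetilde{W} \xi)$ converges to the origin.
\label{co:nobias}
\end{corollary}

\begin{proof}
Take $W$, $b$, and $\delta$ for the machine used in Corollary \ref{co:fixed}.
With $s = W (\xi_1,\xi_2,\xi_3) + b\, \xi_4$, define $\widetilde{W} \xi = (s_1, s_2, s_3, s_3/\delta)$.
Start from an encoded input and $\xi_4 = 1$.
By Theorem \ref{th:main}(iii), $\xi_4$ stays equal to $1$ until the first three coordinates vanish together.
In that iteration $s_3 \le 0$, so $\xi_4$ vanishes as well, and the orbit then stays at the origin.
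If the machine does not halt, $\xi_4 = 1$ at all times.
\end{proof}

\subsection{One neuron}

\begin{proposition}
Let $M$ halt exactly on the words that end in $1$.
Then no network \eqref{eq:net} with $N = 1$ and initial state $c_0 + c_1 y$ satisfies (i) of Theorem \ref{th:main}.
\label{pr:one}
\end{proposition}

\begin{proof}
Every iterate of a one-neuron network is a monotone map of $[0,1]$ to itself.
Its zero set is therefore empty or an interval containing an endpoint of $[0,1]$.
So the states whose orbits visit $0$ form a union of at most two intervals.

If (i) holds, then $c_1 \ne 0$ and $\varphi(0) \ne \varphi(1)$.
The initial states for the eight inputs of length three, with $y = [\varphi(a_1) \varphi(a_2) \varphi(a_3) \omega]$, then lie in lexicographic order or its reverse.
They alternate between halting and non-halting inputs, which would require four intervals.
\end{proof}

\section{Summary and outlook}
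\label{sec:conc}

Three saturated-linear neurons can simulate any Turing machine with polynomial slowdown.
One neuron holds the digits still to be read, one holds the digits already read, and one extracts the current digit.
The program lies in the two levels at which the first neuron saturates.
The step that removes the need for control neurons is Proposition \ref{pr:gate}, by which additions of constants in the two reading directions generate every reversible gate.

We have not determined whether two neurons suffice.
Our construction keeps two independent real numbers while a third neuron is saturated.
With $N = 2$ any saturation leaves only one real number, so a universal network would need a different mechanism.
On the other hand, two neurons can realise skew tent maps with rational slopes, so a decision procedure for $N = 2$ would have to decide reachability for these maps.

The least number of ReLU neurons is also unknown; by Corollary \ref{co:relu} it is at most five.
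Finally, our results concern individual orbits.
They do not say whether global asymptotic stability, which is undecidable when the dimension is unrestricted \cite{BlBo01}, is already undecidable for three or four neurons.

\end{document}
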